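\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{Form factor for large quantum graphs:\\
the diagonal approximation determines all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The form factor of a quantum graph with time-reversal symmetry is usually
compared with the random-matrix prediction one power of the scaled time
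$\tau$ at a time, with new families of periodic-orbit pairs for each power.
We prove that the leading power already determines the rest. For any
sequence of star graphs, with arbitrary symmetric scattering matrices, the
bound $K(\tau)\le 2\tau+O(\tau^2)$ near $\tau=0$ implies that the form
factor is that of the Gaussian Orthogonal Ensemble for all $\tau$, and that
the eigenphases converge to the $\mathrm{Sine}_1$ process.

For graphs of arbitrary topology we reach the same conclusion from the
leading order of the fourth moment of the smoothed spectral projector. An
example shows that the form factor alone is then not enough. No diagrams
are summed, and nothing is assumed about the degrees of the vertices or the
sizes of the scattering amplitudes.
\end{abstract}

\section{Introduction}

According to the conjecture of Bohigas, Giannoni and Schmit \cite{BGS}, the
levels of a classically chaotic system with time-reversal (TR) symmetry are
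locally distributed like the eigenvalues of the Gaussian Orthogonal Ensemble
(GOE). For the form factor the prediction reads
\begin{equation}\label{kgoe}
K_{\GOE}(\tau)=
\begin{cases}
2\tau-\tau\log(1+2\tau)=2\tau-2\tau^2+2\tau^3-\cdots,&0\le\tau\le1,\\[2pt]
2-\tau\log\frac{2\tau+1}{2\tau-1},&\tau\ge1 .
\end{cases}
\end{equation}

The term $2\tau$ is Berry's diagonal approximation \cite{Berry}, and the
orbit pairs behind the term $-2\tau^2$ were found by Sieber and Richter
\cite{SR}. On quantum graphs \cite{KS} the second order was obtained in
\cite{BSW1}. The third order was obtained in \cite{BSW2} for special graphs
and by Berkolaiko \cite{B03} for general rapidly mixing graphs. Diagrammatic
expansions to all orders followed \cite{MHBHA,B06}. These calculations
evaluate selected families of orbit pairs and do not bound the remainder at
fixed $\tau$. Supersymmetry \cite{GA,PW} gives the whole of (\ref{kgoe}) and
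the higher correlation functions, but treats the massive modes
approximately. The recent review \cite{BGn} describes the conditions for
universality on graphs as understood but not proved. The closest rigorous
result on graphs is that of Maltsev and Osman \cite{MO}, who obtain the
random-matrix variance of mesoscopic linear statistics, which corresponds to
the term linear in $\tau$, for two ensembles. GOE statistics on the scale of
the level spacing have recently been proved for particular Hermitian models,
including random regular graphs \cite{HHW} and weakly disordered Anderson
models \cite{YY}.

In this paper we show that the terms beyond the first are consequences of
the first. If the diagonal approximation holds with a relative error
$O(\tau)$, then the third-order coefficient computed in \cite{B03} is forced
to take its GOE value. So are all the other coefficients, the form factor
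beyond the Heisenberg time, and all higher correlations. On star graphs the
hypothesis concerns the form factor itself. On general graphs it concerns a
fourth moment of the Green function. We stress that the leading-order
estimate is a hypothesis: we do not derive it from classical mixing. Once
it is granted, nothing further is assumed or neglected.

The idea is as follows. The fourth moments of the eigenvectors form a
tensor. By a version of Welch's inequality \cite{Welch}, the error in the
diagonal approximation bounds the squared distance from this tensor to its
Gaussian value. An error $O(\tau)$ means that the difference has bounded
squared mass per level. We show that the random phases allow no such
difference to survive on the scale of the level spacing. Gaussian fourth
moments then give the loop equations of the GOE, which characterise its
local statistics by a theorem of Bourgade and Huang \cite{BH}. The route to
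universality through loop equations is theirs, and is also followed in
\cite{HHW,Poly}. Relations between the form factor and eigenfunction
correlations go back to \cite{CKL}, and fourth moments of the Green function
are among the main observables of \cite{YY}.

Section~\ref{sec:model} defines the model and states the results. In
Section~\ref{sec:tensor} the hypotheses are turned into a bound on the
tensor of fourth moments. Section~\ref{sec:vanish} shows that its
non-Gaussian part vanishes, and Section~\ref{sec:loop} evaluates the
spectral correlations. A general moment estimate is proved in the Appendix.

\section{Quantum graphs and the diagonal approximation}\label{sec:model}

We use the model of \cite{B03}. The graph has $B$ directed bonds, and the
reverse of each bond is also a bond. A loop $(m,m)$ is its own reverse.
Every vertex $l$ carries a symmetric unitary matrix $\sigma^{(l)}$, and the
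evolution operator is
\[
S_{m'l',lm}=\delta_{l'l}\,\sigma^{(l)}_{m'm}\,\ee^{\ii\phi_{ml}},
\qquad \phi_{ml}=\phi_{lm}.
\]
We call a bond together with its reverse an \emph{edge}. The phases
$\phi_e$ of the edges are independent and uniform. The vertex matrices may
be fixed, or random and independent of the phases, and $\E$ denotes the
average over all randomness. Let $P_e$ be the coordinate projection onto the
bonds of the edge $e$, let $\nu_e\in\{1,2\}$ be its rank, and put
$\mu=B^{-1}\sum_e\nu_e^2$.

By a \emph{star graph} we mean a graph with one vertex and $B$ loops. Its
vertex matrix can be any symmetric unitary matrix of size $B$. This class
thus contains the Fourier star graph and all symmetric unitary-stochastic
ensembles \cite{Tanner}.

Let $\theta_j\in(-\pi,\pi]$ be the eigenphases of $S$, and let
$K_B(t)=B^{-1}\E|\tr S^t|^2$ for $t\ge1$. We say that a sequence of graphs
with $B\to\infty$ \emph{has GOE statistics} if
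\begin{itemize}
\item[(i)] the points $B\theta_j/2$ converge in distribution to the
$\mathrm{Sine}_1$ process of intensity $1/\pi$, the bulk limit of the GOE;
\item[(ii)] for every $\tau>0$,
$\displaystyle\ \frac1B\sum_{t\le\tau B}K_B(t)\to\int_0^\tau K_{\GOE}(x)\,\dd x$.
\end{itemize}
By (ii), if $K_B(t)$ has a locally uniform limit as a function of
$\tau=t/B>0$, that limit is (\ref{kgoe}).

\begin{theorem}\label{thm:star}
Consider any sequence of star graphs. Suppose that there are $\tau_0>0$ and
$A\ge0$ such that, for all $0\le\tau_1<\tau_2\le\tau_0$,
\begin{equation}\label{H1}
\limsup_{B\to\infty}\sum_{\tau_1B<t\le\tau_2B}\frac{K_B(t)}{t}
\le\int_{\tau_1}^{\tau_2}(2+A\tau)\,\dd\tau .
\end{equation}
Then the sequence has GOE statistics.
\end{theorem}

Condition (\ref{H1}) is the inequality $K(\tau)/\tau\le2+A\tau$, averaged
over short intervals of $\tau$. The case $\tau_1=0$ also requires the short
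orbits to have negligible total weight. Combining (\ref{H1}) with (ii) gives
\[
\sum_{t\le\tau B}\frac{K_B(t)}t\to\int_0^\tau K_{\GOE}(x)\frac{\dd x}x
\qquad\text{for all }\tau>0 .
\]
This convergence in turn implies (\ref{H1}) with $A=0$, so the two are
equivalent.

For general graphs we use the spectral projector smoothed over about $L$
levels, $\sum_{t\in\mathbb Z}\ee^{-|t|L/B}S^t$. Its matrix elements are sums
over paths whose typical length is the fraction $1/L$ of the Heisenberg
time. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{theorem}\label{thm:gen}
Consider any sequence of graphs with TR symmetry. Suppose that there is
$A\ge0$ such that, for all sufficiently large $L$,
\begin{equation}\label{H2}
\limsup_{B\to\infty}\Bigg[\frac{L^2}{B^2}\sum_{e,e'}
\E\Big\|P_e\sum_{t\in\mathbb Z}\ee^{-|t|L/B}S^t\,P_{e'}\Big\|_2^4
-(\mu^2+2)\Bigg]\le\frac AL .
\end{equation}
Then the sequence has GOE statistics.
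\end{theorem}

The constant $\mu^2+2$ is what the diagonal approximation gives. It results
from treating the off-diagonal elements, in the real basis introduced below,
as independent Gaussian variables of variance $1/L$.

Two examples show the limits of these statements. We use the fact that a
matrix $C$ from the Circular Orthogonal Ensemble (COE) satisfies
$\E|\tr C^t|^2\le2t$ \cite{Haake}.

First, the average over $t$ in (ii) is needed. Take the star graph whose
vertex matrix has zero diagonal blocks and off-diagonal blocks $V$ and
$V^T$, with $V$ Haar distributed. Each diagonal block of $S^2$ is conjugate
to a COE matrix, so (\ref{H1}) holds, but $K_B(t)=0$ for odd $t$.

Second, (\ref{H1}) cannot replace (\ref{H2}) on general graphs. Take the
disjoint union of a ring of $n$ perfectly transmitting vertices and a star
with $2n$ loops and a COE vertex matrix. Here $B=4n$, and the ring
contributes nothing to $\tr S^t$ for $0<t<n$. So (\ref{H1}) holds with
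$A=0$, yet for $\tau<1/4$ the form factor tends to
$\frac12K_{\GOE}(2\tau)=2\tau-4\tau^2+\cdots$.

Before starting the proofs we bring $S$ to a symmetric form. If $J$ is the
reversal of bonds, then $S=J\Sigma\zeta^2$, where $\Sigma$ is symmetric and
unitary, $\zeta=\sum_e\zeta_eP_e$ and $\zeta_e=\ee^{\ii\phi_e/2}$. We may
take the $\zeta_e$ uniform on the circle. The matrix
$J^{1/2}=\frac12[(1+\ii)+(1-\ii)J]$ is symmetric and unitary and commutes
with every $P_e$. Conjugation by $J^{-1/2}\zeta$ turns $S$ into
\[
U=\zeta S_0\zeta,\qquad S_0=J^{1/2}\Sigma J^{1/2},
\]
and changes neither (\ref{H1}) nor (\ref{H2}). Since $U$ is symmetric and
unitary, it has a real orthonormal eigenbasis. We write $w_e=\zeta_e^2$.

\section{The fourth moments of the eigenvectors}\label{sec:tensor}

\subsection{Notation}

The letters $C$ and $c$ denote positive constants that may depend on $A$ and
$\tau_0$; other dependence is shown by subscripts. The norm $\|\cdot\|$ is
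the operator norm of a matrix, or the Euclidean norm of a vector or tensor.
We write $X_{ee}=P_eXP_e$, and $\E_e$ is the average over $\zeta_e$ alone.

A \emph{window} is a pair $(L,\alpha)$ with $0<L\le B$ and $\alpha$ real.
With it we associate $\eta=L/B$, $r=\ee^{-\eta}$, $z=r\ee^{-\ii\alpha}$,
$q=\coth\eta$ and
\[
G=(1-zU)^{-1},\quad F=2G-1,\quad R=\Re F=(1-r^2)GG^*,\quad \Gamma=(1-r)G .
\]
The matrix $R$ is real and symmetric, and for $\alpha=0$ it is the smoothed
projector in (\ref{H2}). We have $\Gamma\Gamma^*=\tanh(\eta/2)R$, and the
eigenvalues of $\Gamma$ satisfy $|\gamma_j|\le1$ and
\begin{equation}\label{gamma}
|\gamma_j|^2\asymp\varphi_L\big(B\operatorname{dist}(\theta_j,\alpha)\big),
\qquad \varphi_L(x)=\frac{L^2}{L^2+x^2}.
\end{equation}

Multiplying $U$ by a phase preserves its law. Hence the law of $G$ does not
depend on $\alpha$, and different powers of $U$ are uncorrelated. For
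$\alpha=0$,
\begin{equation}\label{R2}
R=\sum_tr^{|t|}U^t,\qquad R^2=\sum_t(|t|+q)r^{|t|}U^t,
\end{equation}
so $\E R=1$ and $\E R^2=q$.

The matrix $G$ is holomorphic in the $\zeta_e$ on the closed unit polydisc,
where $\Re G>\frac12$. With
$\partial_e=\zeta_e\,\partial/\partial\zeta_e=-2\ii\,\partial/\partial\phi_e$
we have $\partial_eU=P_eU+UP_e$, and therefore
\begin{equation}\label{dF}
\partial_eF=FP_eF-P_e .
\end{equation}
The Schur complement formula gives
\begin{equation}\label{schur}
G_{ee}=(1-w_es_e)^{-1},
\end{equation}
where the $\nu_e\times\nu_e$ matrix $s_e$ does not depend on $\zeta_e$, and
$\|s_e\|<1$ because $R>0$. It follows that $R_{ee}\ge1-2\|s_e\|$, and that
$R_{ee}\le3$ if $\|s_e\|\le\frac12$. We shall also use the Schwarz--Pick
inequality for holomorphic functions with positive real part on the disc,
\begin{equation}\label{SP}
|h'(z)|\le\frac{2\Re h(z)}{1-|z|^2}.
\end{equation}

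The following bounds hold for every graph and are proved in the Appendix.

\begin{lemma}\label{lem:mom}
Let $\xi=B^{-1}\tr F$. Then
$\E|\xi-1|^2=4B^{-1}\sum_tr^{2t}K_B(t)\le C/L$. If $L\ge1$, then
$\E|\xi|^p\le C_p$ for every $p\ge1$.
\end{lemma}

\subsection{From the form factor to the Green function}

On a star graph the edges are single bonds, which we denote by $a$ and $b$.

\begin{lemma}\label{lem:star}
For every star graph and every window,
\begin{equation}\label{starineq}
\frac1B\sum_b\E|s_b|^2\le\sum_t\frac{r^{2t}K_B(t)}t,\qquad
\sum_{a,b}\E\frac{R_{ab}^4}{R_{aa}R_{bb}}\le B+6B\sum_tr^{2t}K_B(t).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Lambda=\log\det(1-zU)=-\sum_tz^t\tr U^t/t$ is a power series
in the $w_b$, whose $t$th term is homogeneous of degree $t$. Hence
\[
\sum_b\E\Big[\bar\Lambda\,w_b\frac{\partial\Lambda}{\partial w_b}\Big]
=B\sum_t\frac{r^{2t}K_B(t)}t .
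\]
By (\ref{schur}), $\Lambda-\log(1-w_bs_b)$ does not depend on $w_b$. So the
$b$th summand is $-\E\log(1-|s_b|^2)$, which gives the first inequality.
Since $R_{bb}=(1-|s_b|^2)/|1-w_bs_b|^2$, the Poisson formula gives
$\E_b[R_{bb}\log R_{bb}]=-\log(1-|s_b|^2)$. Thus
\begin{equation}\label{entropy}
\sum_b\E[R_{bb}\log R_{bb}]=B\sum_t\frac{r^{2t}K_B(t)}t .
\end{equation}
(Compare the relation between entropy and level compressibility conjectured
in \cite{BoG}.) We apply $r\,\dd/\dd r$ to (\ref{entropy}), using
$r\,\dd F/\dd r=\frac12(F^2-1)$ and $\E R_{bb}=1$, and obtain
\[
\sum_{a,b}I_{ab}=2B\sum_tr^{2t}K_B(t),\qquad
I_{ab}=\tfrac12\E\big[\Re(F_{ab}^2-\delta_{ab})\log R_{bb}\big].
\]
It remains to show that $\E[R_{ab}^4/(R_{aa}R_{bb})]\le\delta_{ab}+3I_{ab}$.

For $a=b$, expansion in powers of $w_bs_b$ gives
$I_{bb}=2\E\sum_{k\ge1}|s_b|^{2k}\ge0$ and $\E R_{bb}^2=1+I_{bb}$.

For $a\ne b$, fix all phases except $\phi=\phi_a$. By (\ref{dF}),
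\[
\frac{\dd F_{ab}}{\dd\phi}=\frac\ii2F_{aa}F_{ab},\qquad
\frac{\dd F_{bb}}{\dd\phi}=\frac\ii2F_{ab}^2,\qquad
\frac{\dd R_{aa}}{\dd\phi}=-R_{aa}\Im F_{aa}.
\]
Introduce the angle $\vartheta$ by $\dd\vartheta=R_{aa}\,\dd\phi$. It makes
a full turn when $\phi$ does. The quantity $v=F_{ab}/\sqrt{R_{aa}}$ then
satisfies $\dd v/\dd\vartheta=\ii v/2$, and
$\dd F_{bb}/\dd\vartheta=\ii v^2/2$. With a suitable origin of $\vartheta$
there are constants $\rho>\beta\ge0$ such that
\[
v^2=2\beta\ee^{\ii\vartheta},\qquad R_{bb}=\rho+\beta\cos\vartheta,\qquad
R_{ab}^2/R_{aa}=(\Re v)^2=\beta(1+\cos\vartheta).
\]
For $|x|\le1$ we have
\[
\frac12\Big[\frac{(1+x)^2}{\rho+\beta x}+\frac{(1-x)^2}{\rho-\beta x}\Big]
=\frac{\rho(1+x^2)-2\beta x^2}{\rho^2-\beta^2x^2}\le\frac{1+x^2}{\rho},
\]
because $\beta(1+x^2)\le2\rho$. Consequently
\[
\E_a\frac{R_{ab}^4}{R_{aa}R_{bb}}
=\oint\frac{\beta^2(1+\cos\vartheta)^2}{\rho+\beta\cos\vartheta}
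\frac{\dd\vartheta}{2\pi}\le\frac{3\beta^2}{2\rho}.
\]
On the other hand, integration by parts and Jensen's inequality give
\[
\tfrac12\E_a\big[\Re F_{ab}^2\log R_{bb}\big]
=\oint\beta\cos\vartheta\,\log(\rho+\beta\cos\vartheta)\frac{\dd\vartheta}{2\pi}
=\oint\frac{\beta^2\sin^2\vartheta}{\rho+\beta\cos\vartheta}
\frac{\dd\vartheta}{2\pi}\ge\frac{\beta^2}{2\rho}.\qedhere
\]
\end{proof}

Now assume (\ref{H1}). It bounds the part $t\le\tau_0B$ of the sums in
(\ref{starineq}), by approximating $\ee^{-2L\tau}$ and $\tau\ee^{-2L\tau}$
from above by step functions. Lemma~\ref{lem:mom} with $L=1$ shows that the
part $t>\tau_0B$ is exponentially small in $L$. Since
$\int_0^\infty2\tau\ee^{-2L\tau}\dd\tau=1/(2L^2)$ and $q\ge B/L$, we obtain,
for $L\ge1$ and $B$ large enough,
\begin{equation}\label{fromH1}
\frac1B\sum_b\E|s_b|^2\le\frac CL,\qquad
\sum_{a,b}\E\frac{R_{ab}^4}{R_{aa}R_{bb}}\le3q^2\Big(1+\frac CL\Big).
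\end{equation}

\subsection{The excess tensor}

Given complex weights $\omega_e$, define tensors in
$(\mathbb C^B)^{\otimes4}$ by
\[
T^\omega_{jklm}=B\sum_e\omega_e(P_e)_{jk}(P_e)_{lm},\qquad
W_{jklm}=\mu\,\delta_{jk}\delta_{lm}+\delta_{jl}\delta_{km}+\delta_{jm}\delta_{kl}.
\]
These formulas hold in every real orthonormal basis, and from now on the
indices $j,k,l,m$ refer to the eigenbasis of $U$. In that basis $T^\omega$
lists the weighted fourth moments of the eigenvectors and $W$ is their
Gaussian value. We call $\kappa^\omega=T^\omega-W$ the \emph{excess}. The
size of a tensor in a window is measured by
\[
\|X\|_{L,\alpha}^2=\|\Gamma^{\otimes4}X\|^2
=\sum_{j,k,l,m}|\gamma_j\gamma_k\gamma_l\gamma_m|^2|X_{jklm}|^2
=\tanh^4(\eta/2)\,\langle X,R^{\otimes4}X\rangle .
\]

In the setting of Theorem~\ref{thm:gen} we take $\omega_e=1$. In the
setting of Theorem~\ref{thm:star} we take
\begin{equation}\label{weights}
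\omega_b=G_{bb}^{-2}=(1-w_bs_b)^2 .
\end{equation}
These weights suppress the rare bonds on which $R_{bb}$ is large, and they
are holomorphic in the $\zeta_e$. In both cases $|\omega_e|\le4$.

\begin{proposition}\label{prop:welch}
Assume the hypothesis of either theorem. Let $L$ be large, and let $B$ be
large depending on $L$. With the weights of the window $(L,0)$,
\begin{equation}\label{welch}
\E\|\kappa^\omega\|_{L,0}^2+\E\|\kappa^{|\omega|}\|_{L,0}^2\le CL,\qquad
\frac1B\sum_e\E\|s_e\|^2\le\frac CL .
\end{equation}
In the setting of Theorem~\ref{thm:gen}, also
$B^{-1}\sum_e\E\|G_{ee}-1\|_2^2\le C/L$.
\end{proposition}

\begin{proof}
Direct contraction gives
\begin{align}
\langle T^\omega,R^{\otimes4}T^\omega\rangle
&=B^2\sum_{e,e'}\bar\omega_e\omega_{e'}\|P_eRP_{e'}\|_2^4,\label{TT}\\
\langle W,R^{\otimes4}T^\omega\rangle
&=B\sum_e\omega_e\big[\mu(\tr P_eR^2)^2+2\|(R^2)_{ee}\|_2^2\big],\label{WT}\\
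\langle W,R^{\otimes4}W\rangle
&=(\mu^2+2)(\tr R^2)^2+(4\mu+2)\tr R^4.\label{WW}
\end{align}
Put $E_0=(\mu^2+2)B^2q^2$. By (\ref{R2}), the bound
$(t+q)r^t\le Cqr^{t/2}$ and Lemma~\ref{lem:mom}, the variance of $\tr R^2$
is at most $CB^2q^2/L$. Since $\|R\|\le Cq$, we also have
$\E\tr R^4\le CBq^3$. So the mean of (\ref{WW}) is at most $E_0(1+C/L)$.

The mean of (\ref{TT}) obeys the same bound. This is (\ref{H2}) in one
setting. In the other it follows from (\ref{fromH1}), since
$|\omega_b|=(1-|s_b|^2)/R_{bb}$.

We claim that the real part of the mean of (\ref{WT}) is at least
$E_0(1-C/L)$. For $\omega_e=1$, the identity $\E R^2=q$ shows that this mean
is at least
\begin{equation}\label{WTlow}
E_0+2B\sum_e\E\|(R^2-q)_{ee}\|_2^2 .
\end{equation}
For the weights (\ref{weights}), $|\sin\arg(1-w_bs_b)|\le|s_b|$ gives
$|\omega_b|\ge\Re\omega_b\ge(1-3|s_b|^2)/R_{bb}$. Moreover
\[
\E\frac{(R^2)_{bb}^2}{R_{bb}}\ge\frac{(\E(R^2)_{bb})^2}{\E R_{bb}}=q^2,\qquad
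\E\frac{|s_b|^2(R^2)_{bb}^2}{R_{bb}}\le Cq^2\,\E[|s_b|^2R_{bb}]=Cq^2\,\E|s_b|^2 ,
\]
and the claim follows from (\ref{fromH1}), for $\omega$ and for $|\omega|$.

The leading terms therefore cancel, and
$\E\langle\kappa,R^{\otimes4}\kappa\rangle\le CE_0/L$ for both excess
tensors. Multiplication by $\tanh^4(\eta/2)$ gives the first bound in
(\ref{welch}).

For star graphs the second bound is in (\ref{fromH1}). For $\omega_e=1$,
positivity of $\langle\kappa,R^{\otimes4}\kappa\rangle$ shows that the last
term of (\ref{WTlow}) is at most $CE_0/L$. By (\ref{R2}) and (\ref{schur}),
\[
q^{-2}\,\E\|(R^2-q)_{ee}\|_2^2\ge\E\|G_{ee}-1\|_2^2\ge\E\|s_e\|^2,
\]
which gives the remaining assertions.
\end{proof}

\subsection{Shorter windows}

From now on the weights are those of a wide window $(M,0)$, whose matrices
carry a prime. We write $\kappa=\kappa^\omega$ and
$\kappa^+=\kappa^{|\omega|}$. The centre $\alpha$ of all other windows is
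random, independent of everything else and uniform on $[-M/B,M/B]$, and $\E$
includes the average over it. We always let $B\to\infty$ first and
$M\to\infty$ afterwards.

Let $\Delta_{jklm}$ be $B$ times the diameter of the set
$\{\theta_j,\theta_k,\theta_l,\theta_m\}$ on the circle. The part of the
excess that is spread across the window $(L,\alpha)$ is measured by
\[
\cS_L=\E\sum_{j,k,l,m}\min\big(1,\Delta_{jklm}^2/L^2\big)\,
|\gamma_j\gamma_k\gamma_l\gamma_m|^2|\kappa_{jklm}|^2 .
\]

\begin{lemma}\label{lem:short}
For $1\le L\le M$ we have
$\E\|\kappa\|_{L,\alpha}^2+\E\|\kappa^+\|_{L,\alpha}^2\le CL$. Moreover
$\sum_L\cS_L/L\le C$, where $L$ runs over the powers of two up to $M$.
\end{lemma}

\begin{proof}
Let $x=B\operatorname{dist}(\theta_j,\alpha)$. By (\ref{gamma}),
$|\gamma_j'|^2\asymp\varphi_M(x)$, and hence
\[
|\gamma_j|^2\le C\big(\varphi_L(x)+L^2/M^2\big)|\gamma'_j|^2 .
\]
The bracket is at most $2$, and its average over $\alpha$ is at most $CL/M$.
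Among four levels of diameter $\Delta$, at least one has $x\ge\Delta/2$. We
use this for one factor and average another over $\alpha$. The average of
$|\gamma_j\gamma_k\gamma_l\gamma_m|^2$ is then at most
\[
C\,\frac LM\Big(\varphi_L(\Delta)+\frac{L^2}{M^2}\Big)
|\gamma'_j\gamma'_k\gamma'_l\gamma'_m|^2 .
\]
Both assertions follow from (\ref{welch}) for the window $(M,0)$. For the
second, note that $\min(1,\Delta^2/L^2)(\varphi_L(\Delta)+L^2/M^2)$ has a
bounded sum over the powers of two up to $M$, uniformly in $\Delta$.
\end{proof}

We also need to control the contribution of distant levels to the Green
function. For this it is convenient to use the real symmetric matrix
\[
H=\ii B\,\frac{1-\ee^{-\ii\alpha}U}{1+\ee^{-\ii\alpha}U},
\qquad\text{with eigenvalues}\quad x_j=B\tan\frac{\theta_j-\alpha}2 .
\]
The mean density of the $x_j$ is at most $1/\pi$. If $d=B\tanh(L/2B)$ and
$G$ belongs to the window $(L,\alpha)$, then
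\begin{equation}\label{HG}
B(H+\ii d)^{-1}=-\frac{\ii B}{B+d}\Big[1+\frac{2B}{B-d}(G-1)\Big].
\end{equation}
For a function $f$ on the line, write $f_j=f(x_j)$, $\tr f=\sum_jf_j$ and
$[f]_e=Bf(H)_{ee}$. The definition of $\kappa$ gives
\begin{align}
\cA_1(f,g):=\frac1B\sum_e\omega_e\tr([f]_e[g]_e)
&=\tr f\,\tr g+(\mu+1)\tr(fg)+\sum_{j,k}f_jg_k\kappa_{jkkj},\label{A1}\\
\cA_2(f,g):=\frac1B\sum_e\omega_e\tr[f]_e\,\tr[g]_e
&=\mu\tr f\,\tr g+2\tr(fg)+\sum_{j,k}f_jg_k\kappa_{jjkk}.\label{A2}
\end{align}
Define a norm by
\[
\cN(f)^2=\E\Big[\frac1B\sum_e|\omega_e|\,\|[f]_e\|_2^2+|\tr f|^2+\tr|f|^2\Big].
\]
Each term in (\ref{A1}) and (\ref{A2}) has mean modulus at most
$C\cN(f)\cN(g)$; for the sums containing $\kappa$ this follows by
subtraction. Also, by (\ref{gamma}) and the Cauchy--Schwarz inequality, every
tensor $X$ satisfies
\begin{equation}\label{CS}
\sum_{j,k}|f_jg_k|\big(|X_{jkkj}|+|X_{jjkk}|\big)
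\le C\|X\|_{d,\alpha}\Big(\tr\frac{|f|^2}{\varphi_d^2}\Big)^{1/2}
\Big(\tr\frac{|g|^2}{\varphi_d^2}\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $f(x)$ be $(x-u)^{-1}$ or $(x-u)^{-2}$, with $u$ in a compact subset of
$\mathbb C\setminus\mathbb R$, and let $\epsilon>0$. For large $M$ and $B$
we can write $f=f^{\rm near}+f^{\rm far}$ with
$|f^{\rm near}|\le C_\epsilon\varphi_1^{3/2}$ and
$\cN(f^{\rm far})\le\epsilon$. Moreover $\cN(f)\le C$. The constants depend
on the compact set but not on $M$ or $B$.
\end{lemma}

\begin{proof}
Suppose first that $|h|\le\lambda\varphi_d^{3/2}$ with $1\le d\le M$. We
apply (\ref{A1}) with weights $|\omega_e|$ to $h$ and $\bar h$, and bound
the last term by (\ref{CS}). Lemma~\ref{lem:short} and the bound
$\E(\tr\varphi_d)^2\le Cd^2$ from Lemma~\ref{lem:mom} give
\begin{equation}\label{basic}
\cN(h)^2\le C\,\E|\tr h|^2+C\lambda^2d^{3/2}.
\end{equation}

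For any complex $u$ and $d\ge\max(1,|u|)$, let $a_d(x)=(x+u)/(x^2+d^2)$.
This is a combination of $(x\pm\ii d)^{-1}$ with coefficients of modulus at
most one. By (\ref{HG}), $Ba_d(H)$ is the scalar $uB/(d(B+d))$ plus a
combination of $G-1$ and $G^*-1$ with bounded coefficients. Hence
$\E|\tr a_d|^2\le C(|u|^2/d^2+1/d)$ by Lemma~\ref{lem:mom}. Since
$|a_d-a_{2d}|\le Cd^{-1}\varphi_d^{3/2}$, (\ref{basic}) gives
\begin{equation}\label{dyadic}
\cN(a_d-a_{2d})\le C\big(d^{-1/4}+|u|/d\big),\qquad d\le M .
\end{equation}

For $d=d_M:=B\tanh(M/2B)$ the norm $\cN(a_d)$ itself obeys this bound.
Indeed $\E\tr|a_d|^2\le C/d$, and in the window $(M,\alpha)$ we have
$B^{-1}\sum_e\E|\omega_e|\|G_{ee}-1\|_2^2\le C/M$. For $\omega_e=1$ the last
inequality is in Proposition~\ref{prop:welch}. For star graphs it follows
from (\ref{welch}) and
\[
|\omega_b|^{1/2}|G_{bb}-1|=|s_b|\,|G_{bb}/G'_{bb}|\le C|s_b|,
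\]
where the ratio is bounded by (\ref{SP}) because $|\alpha|\le M/B$.

Summing (\ref{dyadic}), we find $\cN(a_d)\le C(d^{-1/4}+|u|/d)$ for every
$d=2^{-i}d_M\ge\max(1,|u|)$. Now
\[
\frac1{x-u}=\frac{d^2+u^2}{(x-u)(x^2+d^2)}+a_d(x),
\]
and the first term on the right is $O(|x|^{-3})$. Differentiation in $u$
gives a similar splitting of $(x-u)^{-2}$, with far part $(x^2+d^2)^{-1}$.
That function is $d^{-1}$ times the difference of the $a_d$ for $u=d$ and
$u=0$, so its norm is at most $C/d$. Taking $d$ large in terms of $\epsilon$
proves the first assertion. The second follows by taking $\epsilon=1$ and
applying (\ref{basic}) with $d=1$ to the near part.
\end{proof}

For star graphs and fixed $L$, Lemma~\ref{lem:tail} and (\ref{HG}) imply
\begin{equation}\label{Xi}
\E\,\Xi\le C_L,\qquad
\Xi:=B\sum_b|\omega_b|\,\|\Gamma\mathbf e_b\|^4
\le\frac{L^2}B\sum_b|\omega_b|R_{bb}^2,
\end{equation}
where $\mathbf e_b$ is the coordinate vector of the bond $b$.

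\section{Vanishing of the excess}\label{sec:vanish}

Lemma~\ref{lem:short} allows the excess to have entries of order one at
quadruples of neighbouring levels. We now exclude this.

\begin{proposition}\label{prop:vanish}
Fix $d\ge1$, and let $\Pi$ be the spectral projection of $U$ onto
$|\theta-\alpha|\le d/B$. Then
\[
\lim_{M\to\infty}\limsup_{B\to\infty}\E\|\Pi^{\otimes4}\kappa\|=0 .
\]
\end{proposition}

The proof takes up this section. We choose a window in which very little of
the excess is spread out. A change of one phase moves each index of the
tensor across that window, and so tends to spread any concentrated excess.
Parseval's identity will show that this effect is small, and hence that
there is little concentrated excess.

Fix a large integer $n$. By Lemma~\ref{lem:short} there is $L=2^i$ with
$n\le i<2n$ such that $\cS_L\le CL/n$. In this section unprimed matrices
belong to the window $(L,\alpha)$. Constants do not depend on $n$, and
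$o(1)$ refers to $B\to\infty$ followed by $M\to\infty$ with $n$ fixed.

We write $(X)_i$ for a matrix $X$ acting on the $i$th factor of a tensor.
Let $\Pi_0$ and $\Pi_1$ be the spectral projections onto
$\theta-\alpha\in[-\eta,\eta]$ and $\theta-\alpha\in[2\eta,5\eta]$, and put
\[
Z=\Gamma^{\otimes4}\kappa,\qquad
Y=\big((\Gamma)_1-(\Gamma)_2\big)Z,\qquad
\cP=(\Pi_1)_1(\Pi_0)_3 .
\]
We have $|\gamma_j-\gamma_k|\le C\min(1,\operatorname{dist}(\theta_j,\theta_k)/\eta)$,
and $\cP$ retains only quadruples with $\Delta\ge L$. Therefore
\begin{equation}\label{small}
\E\|Z\|^2\le CL,\qquad \E\|Y\|^2+\E\|\cP Z\|^2\le CL/n .
\end{equation}

\subsection{Good edges}

Call an edge \emph{tame} if $\|s_e\|\le\frac12$ and $\|s'_e\|\le\frac12$.
This property does not depend on $\zeta_e$. Call it \emph{good} if it is
tame and $(\Pi_1)_{ee}\ge\eta/10$, and \emph{bad} if it is not good. We
claim that
\begin{equation}\label{bad}
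\E\,\frac1B\sum_{e\ \rm bad}\tr R_{ee}\le CL^{-1/2}.
\end{equation}

Since $\E R_{ee}=1$ and $R_{ee}\ge1-2\|s_e\|$, we have
$\E\|R_{ee}-1\|\le C\E\|s_e\|$. By (\ref{welch}),
\begin{equation}\label{Rone}
\frac1B\sum_e\E\|R_{ee}-1\|\le CL^{-1/2}.
\end{equation}
Let $R^y$ be the matrix $R$ of the window $(\epsilon L,y)$. A comparison of
Poisson kernels gives
\[
\int_{\alpha+3\eta}^{\alpha+4\eta}R^y\,\frac{\dd y}{2\pi}
\le\Pi_1+C\epsilon\eta R .
\]
Fix $\epsilon$ so that $3C\epsilon\le1/100$. A tame edge is then good unless
the average of $\|R^y_{ee}-1\|$ over $y$ exceeds $\frac14$. By
(\ref{welch}), by (\ref{Rone}) at the scale $\epsilon L$ and by Markov's
inequality, the mean number of bad edges is at most $CBL^{-1/2}$. Together
with (\ref{Rone}) this proves (\ref{bad}).

\subsection{Total effect of the phases}

For fixed $\alpha$ and $S_0$, the tensor $Y$ is a power series in the
$\zeta_e$. The number of variables that occur in a monomial is at most its
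degree. So Parseval's identity gives
\[
\sum_e\E\|Y-\E_eY\|^2\le\E\Big\langle Y,\sum_e\partial_eY\Big\rangle .
\]
We have $\sum_e\partial_e\Gamma=2(G-1)\Gamma$ and $\|G-1\|\le C/\eta$. The
terms of $\sum_e\partial_eY$ in which a factor $\Gamma$ is differentiated
thus have norm at most $C\|Z\|/\eta$.

For star graphs the weights are differentiated as well. The operator
$\sum_e\partial_e$ acts on them as $2z'\partial/\partial z'$, so
$|\sum_e\partial_e\omega_b|\le C(B/M)|\omega_b|$ by (\ref{SP}). The kernel
in (\ref{TT}) is nonnegative, so this term has norm at most
$C(B/M)\|T^{|\omega|}\|_{L,\alpha}$. By Lemmas~\ref{lem:mom} and
\ref{lem:short}, $\E\|T^{|\omega|}\|_{L,\alpha}^2\le CL^2$.

Using (\ref{small}) and the Cauchy--Schwarz inequality, we obtain
$B^{-1}\sum_e\E\|Y-\E_eY\|^2\le Cn^{-1/2}+o(1)$, and hence
\begin{equation}\label{parseval}
\frac1B\sum_e\E\|Y-\E_eY\|\le Cn^{-1/4}+o(1).
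\end{equation}

\subsection{Effect of a single phase}

By (\ref{dF}),
\[
\partial_e\Gamma=D_e\Gamma,\qquad
D_e=\tfrac12\big[FP_e(1+zU)-P_e(1-zU)\big].
\]
For a tame edge, $\|FP_e\|^2\le4\|R_{ee}\|/(1-r^2)\le C/\eta$. Since
$\sum_eP_e=1$, every vector $v$ satisfies
\begin{equation}\label{Dbound}
\frac1B\sum_{e\ \rm tame}\|D_ev\|^2\le\frac CL\|v\|^2,
\end{equation}
and the same holds when $D_e$ acts on one factor of a tensor.

For a tensor $X$ put $Y[X]=\Gamma^{\otimes4}((\Gamma)_1-(\Gamma)_2)X$, so
that $Y=Y[\kappa]$. The derivative of $Y[X]$ with $X$ held fixed is
\begin{equation}\label{Ydot}
\dot Y_e[X]=\sum_{i=1}^4(D_e)_iY[X]
+\big((\Gamma D_e)_1-(\Gamma D_e)_2\big)\Gamma^{\otimes4}X .
\end{equation}
We claim that
\begin{equation}\label{Ydotsmall}
\E\,\frac1B\sum_{e\ \rm tame}\|\dot Y_e[\kappa]\|\le Cn^{-1/4}+o(1).
\end{equation}

Let $\kappa^e$ be the value of $\kappa$ at $\zeta_e=0$. By block inversion,
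$Y[\kappa^e]$ is a polynomial in $\zeta_e$ of degree at most $20$ divided by
$\det(1-\zeta_e^2s_e)^5$. This remains true after the constant $\E_eY$ is
subtracted. For a tame edge, the denominator is bounded above and below on
the unit circle and has bounded derivative. The coefficients of a polynomial
are bounded by its mean norm on the circle. Therefore
\[
\|\dot Y_e[\kappa^e]\|\le C\,\E_e\|Y[\kappa^e]-\E_eY\|
\le C\,\E_e\|Y-\E_eY\|+C\,\E_e\|Y[\kappa-\kappa^e]\| .
\]
If $\omega_e=1$, then $\kappa^e=\kappa$, and (\ref{Ydotsmall}) follows from
(\ref{parseval}). For star graphs it remains to show that
\begin{equation}\label{frozen}
\E\,\frac1B\sum_{a\ \rm tame}
\big(\|Y[\kappa-\kappa^a]\|+\|\dot Y_a[\kappa-\kappa^a]\|\big)=o(1).
\end{equation}

Let $a$ be tame and $b\ne a$, and let $G^0_{bb}$ be the value of $G'_{bb}$
at $\zeta_a=0$. Block inversion gives
\[
G'_{bb}-G^0_{bb}=\frac{(G'_{ab})^2}{G'_{aa}}=\frac{w_a\lambda}{1-w_as_a'},
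\]
with $\lambda$ independent of $w_a$. Applying (\ref{SP}) to $G'_{bb}$ as a
function of $w_a$, at $w_a=0$, we get $|\lambda|\le2|G^0_{bb}|$. Thus
$\delta=G'_{bb}/G^0_{bb}-1$ satisfies $|\delta|\le4$. It follows that
$|G^0_{bb}|\ge|G'_{bb}|/5$, and so $|\delta|\le10|G'_{ab}|^2/|G'_{bb}|$. The
value of $\omega_b$ at $\zeta_a=0$ is $(1+\delta)^2\omega_b$. Hence
\[
\kappa-\kappa^a=B\sum_bc_{ab}\,\mathbf e_b^{\otimes4},\qquad
|c_{ab}|\le C\epsilon_{ab}|\omega_b|,\qquad
\epsilon_{ab}=\min\big(1,|G'_{ab}|^2/|G'_{bb}|\big).
\]
The bound on $c_{ab}$ also holds for $b=a$, since $\epsilon_{aa}\ge\frac12$
and $|\omega_a|\ge\frac14$. From
$\sum_a|G'_{ab}|^2=R'_{bb}/(1-r'^2)$ and $R'_{bb}\le2|G'_{bb}|$ we obtain
\[
\frac1B\sum_a\epsilon_{ab}^2\le\frac1B\sum_a\epsilon_{ab}\le\frac CM .
\]

Now $\|Y[\mathbf e_b^{\otimes4}]\|\le2\|\Gamma\mathbf e_b\|^4$, so the first
part of the average in (\ref{frozen}) is at most $C\Xi/M$. By (\ref{Ydot}),
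$\dot Y_a[\mathbf e_b^{\otimes4}]$ is a sum of ten product tensors. In each
of them one factor has norm at most $\|D_av\|$, with $v=\Gamma\mathbf e_b$
or $v=\Gamma^2\mathbf e_b$, and the other three have norm at most
$\|\Gamma\mathbf e_b\|$. By (\ref{Dbound}) and the Cauchy--Schwarz
inequality,
\[
\frac1B\sum_{a\ \rm tame}\epsilon_{ab}\|D_av\|
\le CM^{-1/2}\|\Gamma\mathbf e_b\| .
\]
So the second part is at most $C\Xi/\sqrt M$. Now (\ref{frozen}) follows
from (\ref{Xi}), and (\ref{Ydotsmall}) is proved.

\subsection{Extracting the concentrated part}

We apply $\cP$ to (\ref{Ydot}) with $X=\kappa$. Since $\cP$ commutes with
operators on the second factor,
\[
\cP(\Gamma D_e)_1Z=\cP\dot Y_e[\kappa]-\cP\sum_i(D_e)_iY+(\Gamma D_e)_2\cP Z .
\]
By (\ref{Ydotsmall}), (\ref{Dbound}) and (\ref{small}),
\[
\E\,\frac1B\sum_{e\ \rm tame}\|\cP(\Gamma D_e)_1Z\|\le Cn^{-1/4}+o(1).
\]
The part $P_e(1-zU)$ of $D_e$ contributes at most
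$CB^{-1/2}\E\|Z\|=o(1)$ to the left side. The other part gives the tensor
$\frac12(\Pi_1\Gamma FP_e)_1\,Z_0$, where
\[
Z_0=(1+zU)_1(\Pi_0)_3Z .
\]
On the range of $\Pi_1$ the eigenvalues of $\Gamma F$ have modulus at least
$c/\eta$. For a good edge, therefore,
$\|\Pi_1\Gamma FP_ev\|\ge c\eta^{-1/2}\|P_ev\|$ for all $v$. We conclude
that
\begin{equation}\label{main}
\E\,\frac{\eta^{-1/2}}B\sum_{e\ \rm good}\|(P_e)_1Z_0\|\le Cn^{-1/4}+o(1).
\end{equation}

Let $\beta$ be uniform on $[-\eta/2,\eta/2]$, and let $\Pi^\beta$ be the
spectral projection onto $|\theta-\alpha-\beta|\le d/B$. For $L\ge2d$ we
have $\Pi^\beta\le\Pi_0$, and the average of $\Pi^\beta$ over $\beta$ is at
most $(2d/L)\Pi_0$. On the range of $\Pi_0$, the eigenvalues of $\Gamma$ and
of $1+zU$ are bounded away from zero. With $Q=\sum_{e\ \rm bad}P_e$, this
gives
\begin{align*}
c\,\|(\Pi^\beta)^{\otimes4}\kappa\|&\le\|(\Pi^\beta)_1(\Pi^\beta)_3Z_0\|\\
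&\le\sum_{e\ \rm good}\|\Pi^\beta P_e\|_2\,\|(P_e)_1(\Pi^\beta)_3Z_0\|
+\|\Pi^\beta Q\|_2\,\|(\Pi^\beta)_3Z_0\| .
\end{align*}
By the Cauchy--Schwarz inequality, the average of the right side over
$\beta$ is at most
\[
\frac{2d}L\Big[\sum_{e\ \rm good}(\tr P_e\Pi_0)^{1/2}\|(P_e)_1Z_0\|
+(\tr Q\Pi_0)^{1/2}\|Z_0\|\Big].
\]
We now use $\Pi_0\le C\eta R$. For good edges it gives
$\tr P_e\Pi_0\le C\eta$, and the first term is controlled by (\ref{main}).
By (\ref{bad}) and (\ref{small}), the second term has mean at most
$CdL^{-1/4}$. Thus, with the average over $\beta$ included in $\E$,
\[
\E\|(\Pi^\beta)^{\otimes4}\kappa\|\le Cd\,n^{-1/4}+o(1).
\]

Finally, $\alpha+\beta$ and $\alpha$ have the same density on the interval
of half-width $(M-L)/B$ around zero. The centre $\alpha$ lies outside this
interval with probability $L/M$, and $\E\|\Pi^{\otimes4}\kappa\|^2\le C_d$
by Lemma~\ref{lem:short}. So the last bound also holds with $\Pi$ in place
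of $\Pi^\beta$. Letting $n\to\infty$ proves Proposition~\ref{prop:vanish}.
\qed

\section{Evaluating the correlations}\label{sec:loop}

\subsection{Gaussian fourth moments}

In this section $o(1)$ refers to $B\to\infty$ followed by $M\to\infty$,
uniformly for spectral parameters in compact subsets of
$\mathbb C\setminus\mathbb R$. Let $f$ and $g$ be functions as in
Lemma~\ref{lem:tail}. We show that the terms containing $\kappa$ in
(\ref{A1}) and (\ref{A2}) can be dropped:
\begin{equation}\label{wick}
\E\Big|\sum_{j,k}f_jg_k\kappa_{jkkj}\Big|
+\E\Big|\sum_{j,k}f_jg_k\kappa_{jjkk}\Big|=o(1).
\end{equation}

By Lemma~\ref{lem:tail} we may replace $f$ and $g$ by their near parts, at
the cost of an error $C\epsilon$. Consider the pairs with $|x_j|>d/2$ or
$|x_k|>d/2$. By (\ref{CS}) at scale one, they contribute at most
\[
C_\epsilon\|\kappa\|_{1,\alpha}
\Big(\sum_{|x_j|>d/2}\varphi_1(x_j)\Big)^{1/2}(\tr\varphi_1)^{1/2}.
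\]
The sum in brackets has mean at most $C/d$ and does not exceed
$\tr\varphi_1$, whose moments are bounded by Lemma~\ref{lem:mom}. By
H\"older's inequality and Lemma~\ref{lem:short}, the mean contribution is at
most $C_\epsilon d^{-1/4}$.

The remaining pairs contribute at most
$C_\epsilon\|\Pi^{\otimes4}\kappa\|\tr\Pi$. The norm tends to zero in $L^1$
by Proposition~\ref{prop:vanish} and is bounded in $L^2$, while $\tr\Pi$ has
bounded moments. So this contribution has mean $o(1)$. Letting $d\to\infty$
and then $\epsilon\to0$ proves (\ref{wick}).

\subsection{Loop equations}

Let $m(u)=\sum_j(x_j-u)^{-1}$. Its law depends on neither $\alpha$ nor $M$.
By Lemma~\ref{lem:mom} and (\ref{HG}), all moments of $m(\ii)$ are bounded
uniformly in $B$. By the Schwarz--Pick inequality and Cauchy's formula, the
same holds for $m$ and its derivatives on compact subsets of
$\mathbb C\setminus\mathbb R$.

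For a function $\Phi$ of $m(u_1),\dots,m(u_p)$, with partial derivatives
$\Phi_i$, put
\[
\mathcal L\Phi=\big(m(u)^2+1+m'(u)\big)\Phi
+2\sum_i\Phi_i\,\frac{\partial}{\partial u_i}\frac{m(u)-m(u_i)}{u-u_i}.
\]
If $\Phi$ is smooth but not holomorphic, we regard it as a function also of
the conjugates $m(\bar u_i)$, and add the $\bar u_i$ to the list.

We use the bulk convergence criterion of Bourgade and Huang
\cite[Section 1.1]{BH}, in the following special case of $\beta=1$.
\emph{Consider a sequence of random finite point configurations whose
Stieltjes transforms $m$ have finite moments of all orders. Suppose that
$\E\,\mathcal L\Phi\to0$ for $\Phi=m(u_1)\cdots m(u_p)$ and every $p\ge0$,
uniformly for $u,u_1,\dots,u_p$ in compact subsets of
$\mathbb C\setminus\mathbb R$. Then the configurations converge in
distribution, in the vague topology, to $\mathrm{Sine}_1$ of intensity
$1/\pi$.}

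To verify its hypothesis, first take $\Phi$ smooth and bounded with bounded
derivatives. Write $f=(x-u)^{-1}$ and $f_{(i)}=(x-u_i)^{-1}$. Formula
(\ref{dF}), applied at $z=-\ee^{-\ii\alpha}$, gives
$\partial H/\partial\phi_e=(B^2P_e+HP_eH)/2B$. Hence
\begin{align}
-2\,\frac{\partial\tr[f]_e}{\partial\phi_e}
&=\tr[f]_e^2+\tr\Big(P_e+\frac uB[f]_e\Big)^2,\label{d1}\\
-2\,\frac{\partial m(u)}{\partial\phi_e}
&=\tr[f^2]_e+\frac1B\tr\Big(P_e+\frac{2u}B[f]_e+\frac{u^2}B[f^2]_e\Big).\label{d2}
\end{align}
The resolvent of $H$ is a smooth function of the phases, and the phases are
uniform, so
\begin{equation}\label{ibp}
-\frac2B\sum_e\E\,\frac{\partial}{\partial\phi_e}
\big(\omega_e\tr[f]_e\,\Phi\big)=0 .
\end{equation}

For star graphs,
$|\partial\omega_b/\partial\phi_b|=2|s'_b||\omega_b|^{1/2}$. By
(\ref{welch}), the term in which the weight is differentiated is therefore
at most $C_\Phi M^{-1/2}\cN(f)$. Also $|\omega_b-1|\le3|s'_b|$, so in both
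settings $B^{-1}\sum_e\omega_e\nu_e$ tends to $1$ in mean. The terms of
(\ref{d1}) and (\ref{d2}) with a factor $1/B$ are negligible by
Lemma~\ref{lem:tail}. Thus (\ref{ibp}) becomes
\[
\E\Big[\big(\cA_1(f,f)+1\big)\Phi+\sum_i\cA_2(f,f_{(i)}^2)\,\Phi_i\Big]=o(1).
\]
We insert (\ref{A1}), (\ref{A2}) and (\ref{wick}), together with
\[
\tr f^2=m'(u),\qquad
\tr(ff_{(i)}^2)=\frac{\partial}{\partial u_i}\frac{m(u)-m(u_i)}{u-u_i}.
\]
The result is
\[
\E\,\mathcal L\Phi
+\mu\,\E\Big[m'(u)\Phi+m(u)\sum_im'(u_i)\Phi_i\Big]=o(1).
\]
The second expectation is $O(1/B)$. This follows from
$\sum_e\E\,\partial(m(u)\Phi)/\partial\phi_e=0$ and the sum of (\ref{d2})
over $e$. Since $\E\,\mathcal L\Phi$ does not depend on $M$, it tends to
zero as $B\to\infty$.

Now multiply $m(u_1)\cdots m(u_p)$ by a smooth cutoff at height $N$. By the
moment bounds, this changes $\E\,\mathcal L\Phi$ by an amount that tends to
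zero as $N\to\infty$, uniformly in $B$. The criterion therefore applies, and
the points $x_j$ converge to $\mathrm{Sine}_1$. They have the same law as
the points $B\tan(\theta_j/2)$, which proves (i).

\subsection{The form factor}

Let $\chi$ be real, smooth and compactly supported, with
$\hat\chi(\tau)=\int\chi(x)\ee^{-2\pi\ii x\tau}\dd x$. For large $B$,
\[
\operatorname{Var}\sum_j\chi\Big(\frac{B\theta_j}{2\pi}\Big)
=\int|\hat\chi|^2\,\dd\lambda_B,\qquad
\lambda_B=\frac1B\sum_{t\ne0}K_B(|t|)\,\delta_{t/B}.
\]
All moments of the linear statistic are bounded. By (i), its variance
converges to the variance for the $\mathrm{Sine}_1$ process, which is
$\int|\hat\chi(\tau)|^2K_{\GOE}(|\tau|)\,\dd\tau$ \cite{Haake}.

Lemma~\ref{lem:mom} with $L=1/\tau$ gives
$\lambda_B([-\tau,\tau])\le C\tau$ for $\tau\ge1$. So every vague limit
point of $\lambda_B$ is an even tempered measure that gives the same
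integrals of $|\hat\chi|^2$ as $K_{\GOE}(|\tau|)\,\dd\tau$. By polarisation
the two measures have the same Fourier transform, and hence coincide. This
proves (ii), and completes the proof of Theorems~\ref{thm:star} and
\ref{thm:gen}. \qed

\section{Conclusions}

The coefficients $-2$ and $2$ found in \cite{BSW1,BSW2,B03} cannot vary
independently of the leading term. On a star graph, any form factor that
obeys $K(\tau)\le2\tau+O(\tau^2)$ in the sense of (\ref{H1}) is exactly the
GOE form factor, and the entire local point process is that of the GOE. On
an arbitrary graph the same follows from (\ref{H2}). To prove universality
for a given family, it is thus enough to establish one upper bound at
leading order, at times that are a small fraction of the Heisenberg time.

The argument has three limitations. It does not show that the classical
conditions of \cite{B03} imply (\ref{H1}) or (\ref{H2}). It uses the error
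$O(\tau^2)$ in Lemma~\ref{lem:short}, and we do not know whether $o(\tau)$
would suffice. Finally, both hypotheses force the local reflection
amplitudes $s_e$ to be small on average, so graphs with persistent
backscattering are not covered.

The ring in Section~\ref{sec:model} escapes detection by the form factor at
small $\tau$ because it has no short periodic orbits, and its classical
dynamics is not mixing. It would be interesting to know whether (\ref{H1})
suffices on every rapidly mixing graph.

\appendix
\section{Moments of the trace of the Green function}

Here we prove Lemma~\ref{lem:mom}. The identity in it follows from
$\xi-1=2B^{-1}\sum_{t\ge1}z^t\tr U^t$. For the bounds we condition on $S_0$
and replace $U$ by the unitarily equivalent matrix $\zeta^2S_0$, so that $F$
is holomorphic in the $w_e$.

Number the edges, and let $F_k$ be the conditional expectation of $F$ given
$w_1,\dots,w_k$; we denote this operation by $\E^{(k)}$. By holomorphy,
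$F_k$ is obtained by setting the remaining $w_e$ to zero. Hence
$\|F_k\|\le C/\eta$, and $F_k-F_{k-1}$ has rank at most two. The martingale
$\xi_k=B^{-1}\tr F_k$ starts at $\xi_0=1$ and satisfies
\[
|\xi_k-\xi_{k-1}|\le C/L,\qquad
|\xi_k-\xi_{k-1}|^2\le2B^{-2}\|F_k-F_{k-1}\|_2^2 .
\]
Let $V_k=\sum_{i\le k}|\xi_i-\xi_{i-1}|^2$, and let $V$ be its final value.
Martingale increments are orthogonal, and $\|F\|_2^2\le4\tr R/(1-r^2)$. So
\[
\E^{(k)}[V-V_k]\le2B^{-2}\,\E^{(k)}\|F\|_2^2\le\frac CL\,\E^{(k)}\Re\xi .
\]
The case $k=0$ gives $\E|\xi-1|^2\le C/L$.

For $L\ge1$ we obtain $\E^{(k)}[V-V_{k-1}]\le C\,\E^{(k)}(1+|\xi|)$.
Garsia's lemma \cite{Garsia} states that an adapted increasing process with
$V_0=0$ and $\E^{(k)}[V-V_{k-1}]\le\E^{(k)}X$ for all $k$ satisfies
$\|V\|_{L^p}\le p\|X\|_{L^p}$. With Burkholder's inequality this gives
\[
\|\xi-1\|_{L^{2p}}^2\le C_p\|V\|_{L^p}\le C_p\big(1+\|\xi\|_{L^p}\big).
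\]
Induction over $p=2,4,8,\dots$ bounds all moments. \qed

\end{document}
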